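\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dHS}{$d$-\textsc{Hitting Set}$(k)$}
\newcommand{\dSM}{$d$-\textsc{Set Matching}$(k)$}
\newcommand{\EDS}{\textsc{Edge Dominating Set}$(k)$}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\parbox{0.96\textwidth}{#1\hfill\textbf{Parameter:} $k$.\\ \textbf{Input:} #2\\ \textbf{Question:} #3}}\medskip}

\title{Streaming Kernelization by Pivoting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Fafianie and Kratsch proved that a kernel for $d$-\textsc{Hitting Set} with $\Oh(k^d)$ sets can be computed in one pass over the input, using $\Oh(k^d\log|U|)$ bits of memory on a ground set $U$. We give a simpler proof. The algorithm keeps the first set, splits the other sets by their intersection with it, and recurses with $k-1$. Correctness is a case distinction, and the bound of $(k+1)^d$ sets is the binomial theorem. The same lemma yields their single pass kernel for $d$-\textsc{Set Matching} and their two-pass kernel for \textsc{Edge Dominating Set}.
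\end{abstract}

\section{Introduction}

An instance of an $\mathsf{NP}$-hard problem often contains far more constraints than are needed to determine its answer. Kernelization makes this precise: it asks for a polynomial-time reduction to an equivalent instance whose size is bounded in terms of a parameter $k$. Fafianie and Kratsch~\cite{FK14} asked for kernelizations that read their input as a stream and have little more memory than the output requires. Their central positive result is that, for \dHS, one pass suffices to reach $\Oh(k^d)$ sets.

Their algorithm considers every subset $C$ of an arriving set and compares the number of stored supersets of $C$ with the threshold $(d-|C|)!\,(k+1)^{d-|C|}$. To justify discarding a set, the proof extracts a sunflower from these counts. In this note we show that the counts can be dispensed with altogether.

\emph{Our results.}
We reprove the theorem on \dHS\ \cite[Theorem~1]{FK14} with the same memory and output size, and with $\Oh(k)$ instead of $\Oh(k^d)$ time per step. The idea is the following. A solution has to spend an element on the first set $E$ of the stream. Consider all sets that meet $E$ in exactly $T$. If the solution hits $T$, then it hits all of them. If not, then the element spent on $E$ hits none of them, and only $k-1$ elements remain for this group. So we may treat each group on its own, with budget $k-1$ and with $T$ removed from its sets.

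Lemma~\ref{lem:filter} turns this into one short induction that uses no outside result. The other positive results of~\cite{FK14}, including the variants with $\Oh(\log k)$ time per step, follow from the same lemma. Our contribution is the proof; we claim no new kernel bounds.

\emph{Related work.}
The standard kernel for \dHS~\cite{FG06} rests on the sunflower lemma~\cite{ER60}, as does the linear-time kernel of van Bevern~\cite{Bev14}. The simplest earlier proof that we know of comes from a later paper of Fafianie and Kratsch~\cite{FK15}; see also the presentation in~\cite{BS20}. It lowers the thresholds to $(k+1)^{d-|C|}$ and replaces sunflowers by the flowers of H{\aa}stad et al.~\cite{HJP95}. It still needs a count for each subset of a stored set, an invariant that bounds all these counts, and a double counting lemma that turns the invariant into a flower. We obtain the same bound of $(k+1)^d$ sets without these three ingredients. Our algorithm never tests a count or enumerates candidate cores, and its correctness proof does not involve $d$ or the number of stored sets. Streams with deletions are handled by sampling in~\cite{CCE16}, and dynamic kernels based on a variant of flowers are given in~\cite{BHRT21}.

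The property that we establish is that of a \emph{representative family}, due to Monien~\cite{Mon85}. Keeping one set and recursing with a smaller budget is also his idea, and Huang and Ward~\cite{HW20} use such a recursion in streams. These constructions branch on the \emph{elements} of the kept set. A set may then enter several branches, and the size bound is exponential in $k$. We branch on the \emph{intersection} with the kept set, so each set enters at most one branch and loses the elements of that intersection. A similar device occurs in query complexity, where Beals et al.~\cite{BBC01} build a decision tree by repeatedly querying all variables of a consistent certificate. We have not found it used for kernelization.

\emph{Organization.}
Section~\ref{sec:prelim} recalls the model. Section~\ref{sec:single} contains the proof for \dHS\ and its consequence for \dSM. Section~\ref{sec:eds} treats \EDS, and Section~\ref{sec:conc} concludes.

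\section{Preliminaries}\label{sec:prelim}

A set $S$ \emph{hits} a set $F$ if $S\cap F\neq\emptyset$. For a set $A$ of edges of a graph $G$ we write $V(A)$ for the set of their endpoints, and $G[W]$ is the subgraph induced by a vertex set $W$. In all asymptotic bounds $d\geq 1$ is a constant.

\subsection*{The streaming model}

We use the model of~\cite{FK14}. The algorithm is told $k$ and the size of the ground set $U$ (for graphs, the number $n$ of vertices). It then receives the sets or edges of the instance in an arbitrary order, one per \emph{step}. A \emph{$t$-pass streaming kernelization} reads this stream $t$ times, uses $\Oh(\mathrm{poly}(k)\log|U|)$ bits of memory, and then outputs an equivalent instance of size bounded in terms of $k$. Basic operations on words of $\Oh(\log|U|)$ bits take constant time. We assume $k=\Oh(|U|)$, since our problems are trivial otherwise. Thus numbers up to $\mathrm{poly}(k)$ fit into a word.

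\section{Single pass kernels}\label{sec:single}

\problembox{\dHS}{A family $\F$ of subsets of $U$, each with at most $d$ elements, and an integer $k$.}{Does some $S\subseteq U$ with $|S|\leq k$ hit every set of $\F$?}

A \emph{filter} receives sets one at a time and immediately keeps or discards each of them. A filter of \emph{height} $0$ discards everything. A filter of height $h\geq1$ keeps the first set $E$ that it receives, called its \emph{pivot}. For every $T\subsetneq E$ it has a \emph{child}, which is a filter of height $h-1$. Each later set $F$ is handled as follows.

\begin{enumerate}
\item If $E\subseteq F$, discard $F$.
\item Otherwise, pass $F\setminus E$ to the child for $T=F\cap E$. Keep $F$ if and only if this child keeps $F\setminus E$.
\end{enumerate}

\begin{lemma}\label{lem:filter}
Let $d,h\geq0$, and let a filter of height $h$ receive sets of size at most~$d$.
\begin{enumerate}
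\item[(i)] It keeps at most $h^d$ sets.
\item[(ii)] If a set $S$ with $|S|<h$ hits all kept sets, then it hits all received sets.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$, for all $d$ at once. Both claims are trivial if $h=0$ or if no set is received. Otherwise, let $E$ be the pivot.

(i) The child for $T$ receives sets of size at most $d-|T|$, and $|T|<|E|\leq d$. Hence the number of kept sets, including $E$, is at most
\[
1+\sum_{t=0}^{d-1}\binom{d}{t}(h-1)^{d-t}=h^d .
\]

(ii) The set $S$ hits $E$, and so it hits every superset of $E$. Let $F$ be any other received set and let $T=F\cap E$. If $S$ hits $T$, then it hits $F$. Suppose that it does not. Whenever the child for $T$ keeps a set $R$, the parent keeps $T\cup R$, so $S$ hits $R$. As $R$ is disjoint from $E$, even $S\setminus E$ hits $R$. Since $S$ hits $E$, we have $|S\setminus E|<h-1$. By induction $S\setminus E$ hits every set that this child received, in particular $F\setminus E$. \qed
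\end{proof}

\begin{theorem}\label{thm:hs}
There is a single pass streaming kernelization for \dHS\ with $\Oh(k^d\log|U|)$ bits of memory and $\Oh(k)$ time per step. Its output has at most $(k+1)^d$ sets and takes $\Oh(k^d\log k)$ bits.
\end{theorem}

\begin{proof}
Feed the stream to a filter of height $k+1$ and record the kept sets. By Lemma~\ref{lem:filter} there are at most $(k+1)^d$ of them, and they have the same hitting sets of size at most $k$ as $\F$. Output them with parameter $k$, after restricting $U$ to the $\Oh(k^d)$ elements that they contain and renumbering these with $\Oh(\log k)$ bits each.

A filter of positive height is allocated only when its pivot arrives, and filters of height $0$ need no memory. Thus each kept set causes one allocation. A filter consists of its height, its pivot and at most $2^d$ pointers, so we use $\Oh(k^d)$ words in total. An arriving set visits at most $k+1$ allocated filters and spends constant time at each. \qed
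\end{proof}

This completes the proof of the main theorem. As in~\cite{FK14}, adding search trees makes the steps faster.

\begin{corollary}[$\bigstar$\protect\footnote{The appendix contains the proofs of the two statements marked $\bigstar$. Theorem~\ref{thm:hs} depends on neither.}]\label{cor:fast}
A filter of height $h=\Oh(k)$ for sets of size at most $d$ can be run with $\Oh(k^d)$ words of memory and $\Oh(\log k)$ time per step. In particular, Theorem~\ref{thm:hs} holds with $\Oh(\log k)$ time per step.
\end{corollary}

\problembox{\dSM}{A family $\F$ of subsets of $U$, each with at most $d$ elements, and an integer $k\geq 1$.}{Does $\F$ contain $k$ pairwise disjoint sets?}

Only the height has to change. The exchange argument below is the usual one for representative families.

\begin{theorem}\label{thm:sm}
There is a single pass streaming kernelization for \dSM\ with $\Oh(k^d\log|U|)$ bits of memory and $\Oh(\log k)$ time per step. Its output takes $\Oh(k^d\log k)$ bits.
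\end{theorem}

\begin{proof}
Feed the nonempty sets to a filter of height $d(k-1)+1$, and keep the empty set separately if it occurs. Output the kept sets, renumbered as before. The resource bounds follow from Lemma~\ref{lem:filter}(i) and Corollary~\ref{cor:fast}.

Suppose that $\F$ contains $k$ pairwise disjoint sets, and choose them so that as few as possible were discarded. Assume that one of them, say $F$, was discarded. The union $S$ of the others has at most $d(k-1)$ elements and does not hit $F$. By Lemma~\ref{lem:filter}(ii), the filter kept a set $F'$ that is disjoint from $S$. Being nonempty, $F'$ differs from the other $k-1$ sets. Replacing $F$ by $F'$ contradicts our choice. So all $k$ sets were kept. The converse holds because we output a subfamily of $\F$. \qed
\end{proof}

\section{Two passes for Edge Dominating Set}\label{sec:eds}

\problembox{\EDS}{A graph $G$ and an integer $k$.}{Is there a set $D$ of at most $k$ edges of $G$ such that $V(D)$ hits every edge of $G$?}

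We call such a set $D$ a \emph{solution}. Fafianie and Kratsch showed that one pass is not enough for this problem. For completeness we include their argument, which we have not simplified.

\begin{proposition}[$\bigstar$, \cite{FK14}]\label{prop:lb}
For $m\geq3$, any single pass algorithm that computes a kernel for \EDS\ needs at least $m-1$ bits of memory on instances with at most $m$ edges, already for $k=1$ and $n=m+1$.
\end{proposition}

For two passes we follow their plan of returning an induced subgraph, with a filter in place of their first pass.

\begin{enumerate}
\item In the first pass, feed the edges to a filter of height $2k+1$. Let $A$ be the set of kept edges and let $W=V(A)$.
\item In the second pass, store the edges of $G[W]$. If there are more than $2k|W|$ of them, stop and return a fixed \textsc{no} instance. Otherwise return $(G[W],k)$.
\end{enumerate}

\begin{lemma}\label{lem:eds}
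The graph $G$ has a solution if and only if $G[W]$ has one.
\end{lemma}

\begin{proof}
If $D$ is a solution for $G[W]$, then $V(D)$ has at most $2k$ vertices and hits all edges of $A$. By Lemma~\ref{lem:filter}(ii) it hits all edges of $G$.

Conversely, let $D$ be a solution for $G$. Drop the edges of $D$ that have no endpoint in $W$. Replace each edge that has exactly one endpoint $u\in W$ by an edge of $A$ containing $u$. We obtain at most $k$ edges of $G[W]$ whose endpoints include $V(D)\cap W$, and this set hits every edge of $G[W]$. \qed
\end{proof}

\begin{theorem}\label{thm:eds}
There is a two-pass streaming kernelization for \EDS\ with $\Oh(k^3\log n)$ bits of memory and $\Oh(\log k)$ time per step. Its output takes $\Oh(k^3\log k)$ bits.
\end{theorem}

\begin{proof}
If $G[W]$ has a solution, then at most $2k$ vertices hit all its edges, so it has at most $2k|W|$ edges. Together with Lemma~\ref{lem:eds} this shows that the output is equivalent to the input. Lemma~\ref{lem:filter}(i) gives $|W|\leq2(2k+1)^2$. Hence we store $\Oh(k^3)$ edges, each of which takes $\Oh(\log k)$ bits after renumbering $W$. For the time bound, use Corollary~\ref{cor:fast} and maintain $W$ in a balanced search tree. \qed
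\end{proof}

\section{Conclusion}\label{sec:conc}

The three streaming kernels of~\cite{FK14} all follow from one recursion, run with heights $k+1$, $d(k-1)+1$ and $2k+1$. For sets of size $d$, linear algebra gives smaller representative families, with $\binom{k+d}{d}$ rather than $(k+1)^d$ sets~\cite{FLPS16}. It would be interesting to know whether an equally elementary streaming rule attains that bound.

\begin{thebibliography}{99}

\bibitem{BHRT21}
M.~Bannach, Z.~Heinrich, R.~Reischuk, and T.~Tantau.
Dynamic kernels for hitting sets and set packing.
In \emph{IPEC 2021}, LIPIcs 214, article~7, 2021.

\bibitem{BBC01}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf.
Quantum lower bounds by polynomials.
\emph{J. ACM}, 48(4):778--797, 2001.

\bibitem{Bev14}
R.~van Bevern.
Towards optimal and expressive kernelization for $d$-Hitting Set.
\emph{Algorithmica}, 70(1):129--147, 2014. arXiv:1112.2310.

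\bibitem{BS20}
R.~van Bevern and P.~V. Smirnov.
Optimal-size problem kernels for $d$-Hitting Set in linear time and space.
\emph{Inf. Process. Lett.}, 163, 2020. arXiv:2003.04578.

\bibitem{CCE16}
R.~Chitnis, G.~Cormode, H.~Esfandiari, M.~Hajiaghayi, A.~McGregor, M.~Monemizadeh, and S.~Vorotnikova.
Kernelization via sampling with applications to dynamic graph streams.
arXiv:1505.01731, 2015.

\bibitem{ER60}
P.~Erd\H{o}s and R.~Rado.
Intersection theorems for systems of sets.
\emph{J. London Math. Soc.}, 35:85--90, 1960.

\bibitem{FK14}
S.~Fafianie and S.~Kratsch.
Streaming kernelization.
In \emph{MFCS 2014}. arXiv:1405.1356.

\bibitem{FK15}
S.~Fafianie and S.~Kratsch.
A shortcut to (sun)flowers: Kernels in logarithmic space or linear time.
In \emph{MFCS 2015}. arXiv:1504.08235.

\bibitem{FG06}
J.~Flum and M.~Grohe.
\emph{Parameterized Complexity Theory}.
Springer, 2006.

\bibitem{FLPS16}
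F.~V. Fomin, D.~Lokshtanov, F.~Panolan, and S.~Saurabh.
Efficient computation of representative families with applications in parameterized and exact algorithms.
\emph{J. ACM}, 63(4), 2016. arXiv:1304.4626.

\bibitem{HJP95}
J.~H{\aa}stad, S.~Jukna, and P.~Pudl\'ak.
Top-down lower bounds for depth-three circuits.
\emph{Comput. Complexity}, 5:99--112, 1995.

\bibitem{HW20}
C.-C. Huang and J.~Ward.
FPT-algorithms for the $\ell$-matchoid problem with a coverage objective.
arXiv:2011.06268, 2020.

\bibitem{Mon85}
B.~Monien.
How to find long paths efficiently.
\emph{Ann. Discrete Math.}, 25:239--254, 1985.

\end{thebibliography}

\appendix

\section{Proof omitted from Section~\ref{sec:single}}

\subsection{Proof of Corollary~\ref{cor:fast}}

\begin{proof}
Call the child for $T=\emptyset$ the \emph{successor} of a filter. The allocated filters split into \emph{chains}, that is, maximal sequences of successors. A chain has at most $h$ filters. Its pivots are pairwise disjoint, because a successor only receives sets that are disjoint from all earlier pivots of the chain. For each chain we store a pointer to its last filter, and a balanced search tree that maps each element of its pivots to the corresponding filter. This adds $\Oh(1)$ words per filter.

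A set that enters a chain is passed along unchanged until it reaches the first filter whose pivot it hits, or the last filter if it hits none. (A filter with an empty pivot has no children and is therefore last.) We find this filter by at most $d$ lookups, taking the match of greatest height, and continue there directly. The set is then discarded, or it becomes a pivot, or it enters another chain having lost at least one element. So it visits at most $d+1$ chains. A new pivot requires at most $d$ insertions into one search tree. Each tree has at most $dh$ entries, so the step takes $\Oh(\log k)$ time. \qed
\end{proof}

\section{Proof omitted from Section~\ref{sec:eds}}

\subsection{Proof of Proposition~\ref{prop:lb}}

\begin{proof}
Let $k=1$ and $r=m-1$, and take vertices $a,b,v_1,\dots,v_r$. For a nonempty set $X\subseteq\{1,\dots,r\}$, stream the edges $\{a,v_i\}$ with $i\in X$, followed by one edge $\{b,v_j\}$. If $j\in X$, then the single edge $\{a,v_j\}$ is a solution. Otherwise two components contain edges, and there is no solution. Since $j$ is arbitrary, the memory state before the last edge determines $X$. There are $2^r-1>2^{r-1}$ choices for $X$, so at least $r$ bits are needed. \qed
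\end{proof}

\end{document}
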